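\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\Fix}{\mathrm{Fix}\,}
\newcommand{\cover}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\invcover}[1]{\stackrel{#1}{\Longleftarrow}}
\newcommand{\bicover}[1]{\stackrel{#1}{\Longleftrightarrow}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\begin{document}

\begin{center}
{\bf \LARGE A short proof of the topological transversality
theorem for covering relations}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Wilczak and Zgliczy\'nski
on orbits which follow a chain of covering and backcovering
relations from a horizontal disk to a vertical one. A single
homotopy cuts the chain into independent links. All dimensions and
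all nonzero degrees are allowed. We also correct the statement at
the two ends of the chain.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The aim of this note is to give a short proof of the topological
transversality theorem of Wilczak and Zgliczy\'nski
\cite[Theorem 3]{WZ}, on which their method for symmetric periodic
orbits of reversible maps rests.

Let us recall the setting informally. An h-set is a product of an
`unstable' ball and a `stable' ball. One h-set covers another under
a map $f$ if $f$ stretches the first across the second in the
unstable direction. A backcovering is the same property of
$f^{-1}$, with the two directions exchanged. Consider a chain
\[
  N_0 \bicover{f_1} N_1 \bicover{f_2} \cdots \bicover{f_k} N_k
\]
in which every link is of one of these two kinds. The theorem says
that some orbit leads along the chain from a given horizontal disk
in $N_0$ to a given vertical disk in $N_k$. If both disks consist
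of fixed points of a reversing symmetry, this orbit is one half of
a symmetric periodic orbit.

For one unstable direction and no backcoverings there is a proof by
connectedness, due to Wilczak \cite{W}. Related existence results
have been obtained from the Poincar\'e--Miranda theorem \cite{PZ},
from Sperner's lemma \cite{GS} and from intersection numbers modulo
two \cite{CK}. For mixed chains of arbitrary degrees the only proof
known to us is the one in \cite{WZ}. Later works which need the
theorem, such as \cite{Cz,Pa}, quote it.

That proof follows the treatment of closed chains by Zgliczy\'nski
and Gidea \cite{ZG}. The orbit is sought as a zero of a map, whose
Brouwer degree is found in two stages. A first homotopy replaces
the maps $f_i$ by model maps. To exclude its zeros on the boundary
one distinguishes four types of faces and, at each intermediate
h-set, the four possible pairs of adjacent arrows. The model
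equations are still coupled, so a second homotopy is needed, with a
second case analysis based on norm estimates. Finally the product
formula for the degree is applied.

We keep the zero finding problem and the product formula, and
replace everything in between by one step. Write the $i$-th point
of the orbit as $(p_i,q_i)$, with $p_i$ unstable and $q_i$ stable.
This point occurs twice in the equations, as the end of link $i$
and as the beginning of link $i+1$. We let the two copies
\emph{move apart}: the end slides to $(0,q_i)$ and the beginning
slides to $(p_i,0)$. After this the $i$-th equation contains only
$(p_{i-1},q_i)$, so the system is a product. We therefore group the
unknowns by links, in the blocks $(p_{i-1},q_i)$, rather than by
h-sets. Throughout the deformation the $i$-th equation has no
solution with the $i$-th block on its boundary, and nothing else
has to be checked. There is no second homotopy and no estimate, and
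the types of neighbouring links never have to be compared.

Some of the ingredients have precedents. A linear factor which
switches off the coupling appears in the second homotopy of
\cite{WZ}, where it is applied to the model equations only.
Assigning to each equation its own faces is the pattern of the
Poincar\'e--Miranda theorem \cite{Mi}. Pairing coordinates taken at
the two ends of a transition is familiar from Shilnikov's cross
form of a map \cite{SSTC}.

One point of the statement in \cite{WZ} has to be corrected. It
places the first and the last point of the orbit in the interiors
of $N_0$ and $N_k$. This is false in general, because a disk may
lie entirely in the boundary of its h-set
(Remark~\ref{rem:ends}). Under the same hypotheses,
Theorem~\ref{thm:trans} below contains all the other assertions,
and it gives these two whenever the disks avoid the faces in
question.

The note is arranged as follows. Section~\ref{sec:tools} collects
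the definitions and the properties of the degree which we use.
Section~\ref{sec:trans} contains the theorem and its proof. In
Section~\ref{sec:rev} we deduce the result on symmetric periodic
orbits.

\section{Topological tools: degree, h-sets and covering relations}
\label{sec:tools}

The notions recalled here come from \cite{ZG} and have the same
generality as in \cite{WZ}.

\subsection{The Brouwer degree}

{\bf Notation:} $B_m$ is the open unit ball of a fixed norm in
$\mathbb{R}^m$. In particular $B_0=\mathbb{R}^0=\{0\}$ and
$\partial B_0=\emptyset$. A homotopy is written as a family of maps
$h_\lambda$, $\lambda\in[0,1]$, and is always jointly continuous.

Let $D\subset\mathbb{R}^m$ be open and bounded, and let
$F:\overline{D}\to\mathbb{R}^m$ be continuous with no zero on
$\partial D$. We write $\deg(F,D)$ for the Brouwer degree of $F$ on
$D$ at $0$. The only map of $\mathbb{R}^0$ has degree $1$. We use
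the following standard facts, see \cite{L} and the appendix of
\cite{ZG}, and no other outside result.
\begin{description}
\item[(D1)] If $\deg(F,D)\neq0$, then $F$ has a zero in $D$.
\item[(D2)] If a homotopy $F_\lambda:\overline{D}\to\mathbb{R}^m$
  has no zero on $\partial D$, then $\deg(F_0,D)=\deg(F_1,D)$.
\item[(D3)] $\deg(F\times F',D\times D')=\deg(F,D)\deg(F',D')$,
  where $(F\times F')(x,x')=(F(x),F'(x'))$.
\item[(D4)] $\deg(-\mathrm{Id},B_m)=(-1)^m$.
\end{description}

\subsection{h-sets}

\begin{definition}
An \emph{h-set} is a compact set $N\subset\mathbb{R}^n$ together
with integers $u=u(N)\geq0$ and $s=s(N)\geq0$, $u+s=n$, and a
homeomorphism $c_N:\mathbb{R}^n\to\mathbb{R}^u\times\mathbb{R}^s$
which takes $N$ onto $Q=\overline{B_u}\times\overline{B_s}$. We put
\[
  Q^-=\partial B_u\times\overline{B_s},\qquad
  Q^+=\overline{B_u}\times\partial B_s,\qquad
  N^\pm=c_N^{-1}(Q^\pm).
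\]
The \emph{transposed} h-set $N^T$ is the same set with $u(N^T)=s$,
$s(N^T)=u$ and $c_{N^T}=j\circ c_N$, where $j(p,q)=(q,p)$.
\end{definition}
Thus $\partial N=N^-\cup N^+$, and transposition exchanges $N^-$
and $N^+$. We regard $Q$ itself as an h-set with
$c_Q=\mathrm{Id}$.

\subsection{Covering relations}

Let $N$ and $M$ be h-sets with the same $u$ and $s$, and let
$w\neq0$ be an integer.

\begin{definition}
\label{def:cov}
Let $f:N\to\mathbb{R}^n$ be continuous. We write $N\cover{f,w}M$
(a \emph{covering}) if there is a homotopy
$h_\lambda:Q\to\mathbb{R}^n$ with
$h_0=c_M\circ f\circ c_N^{-1}$ such that, for all $\lambda$,
\begin{equation}
\label{eq:cov}
  h_\lambda(Q^-)\cap Q=\emptyset,\qquad
  h_\lambda(Q)\cap Q^+=\emptyset,\qquad
  h_1(p,q)=(A(p),0),
\end{equation}
where $A:\overline{B_u}\to\mathbb{R}^u$ and $\deg(A,B_u)=w$.
\end{definition}
The condition $A(\partial B_u)\cap\overline{B_u}=\emptyset$, listed
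separately in \cite{WZ}, follows from (\ref{eq:cov}).

\begin{definition}
We write $N\invcover{f,w}M$ (a \emph{backcovering}) if $f^{-1}$ is
defined and continuous on $M$ and $M^T\cover{f^{-1},w}N^T$. We
write $N\bicover{f,w}M$ (a \emph{link}) if $N\cover{f,w}M$ or
$N\invcover{f,w}M$. The degree $w$ is omitted when its value does
not matter.
\end{definition}

\section{The topological transversality theorem}
\label{sec:trans}

We begin with the disks which serve as boundary conditions for the
orbit.

\begin{definition}{\rm\cite{WZ}}
\label{def:disks}
A continuous map $b:\overline{B_u}\to N$ is a \emph{horizontal
disk} in the h-set $N$ if there is a homotopy
$\alpha_\lambda:\overline{B_u}\to Q$ with
\[
  \alpha_0=c_N\circ b,\qquad \alpha_1(p)=(p,0),\qquad
  \alpha_\lambda(\partial B_u)\subset Q^-\quad\text{for all }\lambda.
\]
A continuous map $b:\overline{B_s}\to N$ is a \emph{vertical disk}
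in $N$ if there is a homotopy $\beta_\lambda:\overline{B_s}\to Q$
with
\[
  \beta_0=c_N\circ b,\qquad \beta_1(q)=(0,q),\qquad
  \beta_\lambda(\partial B_s)\subset Q^+\quad\text{for all }\lambda.
\]
\end{definition}

\begin{theorem}
\label{thm:trans}
Let $k\geq1$ and let
\[
  N_0\bicover{f_1,w_1}N_1\bicover{f_2,w_2}\cdots
  \bicover{f_k,w_k}N_k
\]
be a chain of h-sets with $u(N_i)=u$ and $s(N_i)=s$. Let $b_0$ be a
horizontal disk in $N_0$ and $b_e$ a vertical disk in $N_k$. Then
there are $t\in B_u$, $z\in B_s$ and points $x_0,\dots,x_k$ such
that
\begin{gather}
  x_0=b_0(t),\qquad x_i=f_i(x_{i-1})\quad(1\leq i\leq k),\qquad
  x_k=b_e(z), \label{eq:orbit}\\
  x_0\in N_0\setminus N_0^-,\qquad x_i\in\inte N_i\quad(0<i<k),\qquad
  x_k\in N_k\setminus N_k^+. \label{eq:where}
\end{gather}
In particular, $x_0\in\inte N_0$ if $b_0(B_u)\cap N_0^+=\emptyset$,
and $x_k\in\inte N_k$ if $b_e(B_s)\cap N_k^-=\emptyset$.
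\end{theorem}
\textbf{Proof:} Replacing $f_i$ by
$c_{N_i}\circ f_i\circ c_{N_{i-1}}^{-1}$, $b_0$ by
$c_{N_0}\circ b_0$ and $b_e$ by $c_{N_k}\circ b_e$, we may assume
that every $N_i$ is $Q$. The following lemma rewrites the
definition of a single link as an equation. We verify it right
after the present proof.

\begin{lemma}
\label{lem:link}
If $Q\bicover{f,w}Q$, then there is a homotopy
$\Phi_\lambda:Q\times Q\to\mathbb{R}^n$ such that
\begin{description}
\item[(a)] $\Phi_0(x,y)=0$ implies $y=f(x)$,
\item[(b)] $\Phi_\lambda(x,y)\neq0$ whenever $x\in Q^-$ or
  $y\in Q^+$,
\item[(c)] the map $\varphi(p,q)=\Phi_1((p,0),(0,q))$ has
  $\deg(\varphi,\inte Q)=\pm w$.
\end{description}
\end{lemma}

Let $\Phi^i_\lambda$ and $\varphi^i$ be these maps for the $i$-th
link, and let $\alpha_\lambda$ and $\beta_\lambda$ be the
homotopies of the disks $b_0$ and $b_e$. For $\lambda\in[0,1]$ and
\[
  v=\bigl((p_0,q_1),(p_1,q_2),\dots,(p_{k-1},q_k)\bigr)\in Q^k
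\]
define points of $Q$ by
\begin{equation}
\label{eq:split}
\begin{aligned}
  \xi_0&=\alpha_\lambda(p_0), &\qquad
  \xi_i&=(p_i,(1-\lambda)q_i) &\quad &(0<i<k),\\
  \eta_k&=\beta_\lambda(q_k), &
  \eta_i&=((1-\lambda)p_i,q_i) & &(0<i<k),
\end{aligned}
\end{equation}
and put
\[
  H_\lambda(v)=\bigl(\Phi^1_\lambda(\xi_0,\eta_1),\dots,
  \Phi^k_\lambda(\xi_{k-1},\eta_k)\bigr)\in\mathbb{R}^{nk}.
\]

If $v\in\partial(Q^k)$, then $p_{i-1}\in\partial B_u$ or
$q_i\in\partial B_s$ for some $i$. Hence $\xi_{i-1}\in Q^-$ or
$\eta_i\in Q^+$, and $H_\lambda(v)\neq0$ by (b).

For $\lambda=1$ we have $\xi_{i-1}=(p_{i-1},0)$ and
$\eta_i=(0,q_i)$ for $i=1,\dots,k$, so
$H_1=\varphi^1\times\dots\times\varphi^k$. By (D2), (D3) and (c),
\[
  \deg(H_0,\inte Q^k)=\deg(H_1,\inte Q^k)=\pm w_1\cdots w_k\neq0 .
\]

By (D1), $H_0$ has a zero $v\in\inte Q^k$. Take $t=p_0\in B_u$ and
$z=q_k\in B_s$, and put $x_0=b_0(t)$, $x_k=b_e(z)$ and
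$x_i=(p_i,q_i)\in\inte Q$ for $0<i<k$. Then $H_0(v)=0$ says that
$\Phi^i_0(x_{i-1},x_i)=0$ for $i=1,\dots,k$. Now (a) gives
(\ref{eq:orbit}), and (b) gives $x_0\notin Q^-$ and
$x_k\notin Q^+$, which completes (\ref{eq:where}). \qed

\noindent\textbf{Proof of Lemma~\ref{lem:link}:} For a covering
take $h_\lambda$ from Definition~\ref{def:cov} and put
\[
  \Phi_\lambda(x,y)=h_\lambda(x)-y,\qquad\text{so that}\quad
  \varphi(p,q)=(A(p),-q).
\]
For a backcovering, conjugating the homotopy of
$Q^T\cover{f^{-1},w}Q^T$ by $j$ gives
$h_\lambda:Q\to\mathbb{R}^n$ with $h_0=f^{-1}$ and
\begin{equation}
\label{eq:back}
  h_\lambda(Q^+)\cap Q=\emptyset,\qquad
  h_\lambda(Q)\cap Q^-=\emptyset,\qquad
  h_1(p,q)=(0,A(q)),
\end{equation}
where $\deg(A,B_s)=w$. Put
\[
  \Phi_\lambda(x,y)=h_\lambda(y)-x,\qquad\text{so that}\quad
  \varphi(p,q)=(-p,A(q)).
\]
In both cases (a) follows from the formula for $h_0$, (b) restates
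the two disjointness conditions in (\ref{eq:cov}) or
(\ref{eq:back}), and (c) follows from (D3) and (D4). \qed

\begin{rem}
\label{rem:ends}
\rm The assertions $x_0\in\inte N_0$ and $x_k\in\inte N_k$, made in
\cite[Theorem 3]{WZ} for arbitrary disks, can both fail. Take
$k=u=s=1$, $N_0=N_1=Q=[-1,1]^2$ and $f_1(p,q)=(3p,q/3)$. This is a
covering of degree $1$, with
$h_\lambda(p,q)=(3p,(1-\lambda)q/3)$. The disk $b_0(t)=(t,1)$ is
horizontal and the disk $b_e(z)=(1,z)$ is vertical, with
$\alpha_\lambda(t)=(t,1-\lambda)$ and
$\beta_\lambda(z)=(1-\lambda,z)$. The only solution of
(\ref{eq:orbit}) is $x_0=(1/3,1)$, $x_1=(1,1/3)$, and both points
lie on $\partial Q$. The argument in \cite{WZ}, like ours, places
the parameters $t$ and $z$ in the open balls, which does not put
$b_0(t)$ and $b_e(z)$ in the interiors.
\end{rem}

\begin{rem}
\rm The same argument proves the theorem of \cite{ZG} that a closed
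chain, $N_k=N_0$, carries an orbit with $x_i\in\inte N_i$ for all
$i$ and $x_k=x_0$. In (\ref{eq:split}) one takes
$\xi_0=(p_0,(1-\lambda)q_k)$ and $\eta_k=((1-\lambda)p_0,q_k)$. The
boundary check and the map $H_1$ do not change, and a zero of $H_0$
gives $x_0=x_k=(p_0,q_k)\in\inte Q$.
\end{rem}

\section{Reversing symmetry and periodic orbits}
\label{sec:rev}

We close with the application for which the theorem was designed,
see \cite[Theorem 7]{WZ}. The deduction is the usual fixed set
iteration argument, as in \cite{WZ}, and Remark~\ref{rem:ends} does
not affect it.

Let $P$ and $S$ be bijections of a set $\Omega\subset\mathbb{R}^n$.
We call $S$ a \emph{reversing symmetry} of $P$ if
$S\circ P=P^{-1}\circ S$, and we denote the set of its fixed points
by $\Fix(S)$.

\begin{theorem}
Let $S$ be a reversing symmetry of $P$ and let
\[
  M_0\bicover{P}M_1\bicover{P}\cdots\bicover{P}M_k,\qquad k\geq1,
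\]
be a chain of h-sets in $\Omega$. Suppose that $\Fix(S)$ contains a
horizontal disk in $M_0$ and a vertical disk in $M_k$. Then there
is $x\in M_0\cap\Fix(S)$ such that $P^{2k}(x)=x$, the orbit of $x$
is mapped onto itself by $S$, and
\[
  P^i(x)\in M_i,\qquad P^{k+i}(x)\in S(M_{k-i}),\qquad i=1,\dots,k.
\]
\end{theorem}
\textbf{Proof:} Theorem~\ref{thm:trans} gives a point $x$ with
$P^i(x)\in M_i$ for $i=0,\dots,k$ and with $x,P^k(x)\in\Fix(S)$.
Since $P^i\circ S=S\circ P^{-i}$ for all $i\in\mathbb{Z}$, we have
\[
  P^i(x)=S(P^{-i}(x)),\qquad P^{k+i}(x)=S(P^{k-i}(x)).
\]
The first identity shows that $S$ maps the orbit onto itself. The
second gives $P^{k+i}(x)\in S(M_{k-i})$ and, for $i=k$,
$P^{2k}(x)=S(x)=x$. \qed

\end{document}
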